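\documentclass[twocolumn,amsmath,amssymb,pra,nofootinbib]{revtex4-1}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\begin{document}

\title{An isolated bright soliton survives at positive energy\\
and evaporates in a jump that cools the gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A thermally isolated bright soliton shares a fixed energy with the atoms
that have evaporated from it. We solve this micro-canonical problem
rigorously for the attractive Lieb-Liniger gas on a ring, without
assumptions on its spectrum. We obtain the entropy up to $O(N^{3/4})$ and
prove that, below a strictly positive critical energy, all but an
exponentially small fraction of the eigenstates show exactly one soliton,
of a size that we determine. At the critical energy the soliton
disappears discontinuously and the temperature drops. The heat capacity
becomes negative if and only if the ring exceeds a threshold length.
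This settles the open case of near-zero total energy and corrects the
cube-root law previously predicted for the soliton fraction. At fixed
coupling and density and at extensive energy, typical states contain a
single cluster of $3N/(2\ln N)$ atoms.
\end{abstract}

\maketitle

Box traps~\cite{Gaunt} have made uniform Bose gases available in the
laboratory, and attractive atoms in a wave guide are known to bind into
bright solitons~\cite{Khaykovich,Strecker}. Such clouds are not coupled
to a heat bath. Their equilibrium should therefore be computed in the
micro-canonical ensemble (MCE), which need not agree with the canonical
ensemble (CE) when the energy is not additive~\cite{Thirring,Campa}.

Most of what is known concerns fixed temperature. A discontinuous
transition from a gas to a soliton was found in a model of the trapped
gas~\cite{Dunjko}, and on a ring by treating atoms and bound states as
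non-interacting fragments~\cite{Herzog,Weiss}. For Gibbs measures of
classical fields, the transition and the decomposition into one soliton
and a Gaussian background are now theorems~\cite{TW,FOOT,FHT}. These
results cannot determine the MCE, because a free energy only fixes the
concave envelope of the entropy. At fixed energy, the idea that one
soliton carries the binding energy while radiation carries the entropy
is familiar from classical waves~\cite{Jordan,Chatterjee}, as is the
balance between the soliton frequency and the chemical potential of the
radiation~\cite{Rumpf}.

The quantum gas was studied in the MCE by Weiss, Gardiner and
Gertjerenken~\cite{WGG}. From an estimate of the number of fragment
configurations they predicted that a soliton co-exists with free atoms.
At energy $E=\gamma|E_0|$, with $E_0$ the ground-state energy, they found
the soliton fraction $(-\gamma)^{1/3}$ for $\gamma<0$ and zero for
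$\gamma>0$, and they left the region $E\approx0$ open. Here we count the
eigenstates of the Hamiltonian itself. We confirm co-existence, but the
soliton is always larger than predicted and it persists beyond $E=0$.

We consider $N$ bosons of mass $m$ on a ring of length $L$, with contact
interaction $g_{\rm 1D}<0$~\cite{LL,McGuire}. We measure lengths in units
of $2\hbar^2/(m|g_{\rm 1D}|N)$ and energies in units of
$mg_{\rm 1D}^2N^2/(8\hbar^2)$, and set $k_{\rm B}=1$. Then
\begin{equation}
H=-\sum_{j}\partial_j^2-\frac4N\sum_{j<k}\delta(x_j-x_k),
\qquad L=\ell N.
\label{H}
\end{equation}
In laboratory units $\ell=m|g_{\rm 1D}|L/(2\hbar^2)$ is the ring length
divided by the size of a dimer. The thermodynamic limit of
Ref.~\cite{WGG} is $N\to\infty$ at fixed $\ell$ and fixed $e=E/N$, and
$\gamma=3e$ in this limit. We do not require $\ell$ to be large. A
mean-field soliton of $fN$ atoms has energy $-Nf^3/3$ and density
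$N\varrho_f$, where
\begin{equation}
\varrho_f(x)=\tfrac12f^2\sech^2(fx).
\end{equation}

The results involve the ideal Bose gas. Put $\lambda=\ell/(2\sqrt\pi)$,
$z=\exp(-a)$, $g_\nu(a)=\sum_{k\ge1}k^{-\nu}z^k$ and
\begin{equation}
p=a\frac{g_{1/2}}{g_{3/2}},\quad
q=a\frac{g_{-1/2}}{g_{1/2}},\quad
r=a\frac{g_{-3/2}}{g_{-1/2}}.
\end{equation}
The entropy of $nN$ free atoms with energy $uN$ is $N\sigma$, with
\begin{align}
\sigma(n,u)&=\inf_{a,\beta>0}
\left[an+\beta u+\lambda\beta^{-1/2}g_{3/2}(a)\right]\label{sigma}\\
&=\inf_{a>0}\left[an+(3u)^{1/3}
\left(\tfrac32\lambda g_{3/2}(a)\right)^{2/3}\right].\label{sigma2}
\end{align}
We set $\sigma=-\infty$ for $u<0$. For $n,u>0$ we have
$\partial_n\sigma=a$ and $\partial_u\sigma=\beta=1/T$, where
\begin{equation}
n=\lambda T^{1/2}g_{1/2},\qquad u=\tfrac12\lambda T^{3/2}g_{3/2}.
\label{ideal}
\end{equation}
These equations have a unique solution, because
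$n^3/u=2\lambda^2g_{1/2}^3/g_{3/2}$ decreases from $\infty$ to $0$ as
$a$ grows. Finally, let $\Omega(E)$ be the number of eigenvalues of $H$
up to $E$, and define
\begin{equation}
s(e)=\max_{0\le f\le1}\sigma\left(1-f,\;e+f^3/3\right).
\label{s}
\end{equation}
We prove four statements, for $N$ sufficiently large.

(I) \textit{The entropy per atom is $s(e)$.} Given $\ell_0>0$ and $e_0$,
there is a constant $C$ such that for $\ell_0\le\ell\le N^2$ and
$e\le e_0$, with $\epsilon_N=CN^{-1/4}$,
\begin{equation}
s(e-\epsilon_N)-\epsilon_N\le\frac{\ln\Omega(Ne)}N
\le s(e+\epsilon_N)+\epsilon_N.
\label{main}
\end{equation}

(II) \textit{The soliton evaporates in a single jump.} For each $\ell>0$
there is an energy $e_c>0$ such that the maximiser $f$ in Eq.~(\ref{s})
is unique for all $e>-1/3$ other than $e_c$. Above $e_c$ it is zero.
Below $e_c$ it is given by the largest solution $a$ of
\begin{equation}
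\frac{1-f}f=\frac{\lambda g_{1/2}(a)}{\sqrt a},\qquad
e=-\frac{f^3}3+\frac{f^2(1-f)}{2p(a)},
\label{branch}
\end{equation}
and the temperature $1/s'(e)$ is $T=f^2/a$. As $e$ rises to $e_c$, the
fraction $f$ falls from $1$ to a value $f_c>0$. At $e_c$ the temperature
jumps downwards. As $\ell$ runs from $0$ to $\infty$, $f_c$ decreases
strictly from $2/3$ to $0$. There is a threshold $\ell_*\in(0,2)$ such
that the heat capacity is positive at all $e\ne e_c$ if $\ell\le\ell_*$,
and negative exactly on a non-empty interval $(e_T,e_c)$ if
$\ell>\ell_*$.

(III) \textit{Typical eigenstates show this soliton and no other.} Call
an arc of the ring short if its length is at most $8N^{1/4}$, and let
$\rho_X=N^{-1}\sum_j\delta_{x_j}$ be the outcome of measuring the
positions $X=(x_1,\dots,x_N)$. Fix $\ell$, $\eta>0$ and $e>-1/3$ with
$e\ne e_c$. Take any orthonormal basis of the states with energy up to
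$Ne$. For all basis states but a fraction $\exp(-cN)$, with $c>0$, the
following has probability at least $1-4\eta$: there is a point $y$ with
\begin{equation}
\Big|\rho_X(I)-\int_I\varrho_f(x-y)\,dx\Big|\le\eta
\label{profile}
\end{equation}
for all short arcs $I$.

(IV) \textit{At fixed coupling the cluster is subextensive.} Let
$N\to\infty$ with $g_{\rm 1D}$, the density and the energy per atom
fixed in laboratory units, so that $\lambda\propto N$. Then, for any
value of that energy,
\begin{equation}
\frac{\ln\Omega}N=\ln\frac{3\lambda}2-\frac32\ln\ln\lambda+o(1).
\label{fixed}
\end{equation}
In the sense of (III), the fullest short arc holds between
$(3/2-\eta)N/\ln N$ and $(3/2+\eta)N/\ln N$ atoms, and every short arc
disjoint from it holds at most $\eta N/\ln N$.

At fixed $\ell$ and $e>-1/3$, the slope of $s$ is locally bounded and
bounded away from zero by (II). Hence $\ln\Omega=Ns(e)+O(N^{3/4})$, and
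any energy shell of width $\gg N^{3/4}$ just below $Ne$ contains almost
all of these levels. Statements (I)--(III) therefore describe the MCE.
Table~\ref{tab} lists the regimes.

\begin{table}[t]
\begin{tabular}{|c||c|c|c|}\hline
energy & $-\frac13<e<e_T$ & $e_T<e<e_c$ & $e>e_c$\\\hline
state & soliton and gas & soliton and gas & gas\\\hline
heat capacity & positive & negative & positive\\\hline
\end{tabular}
\caption{Regimes of the MCE for $\ell>\ell_*$. This includes the range
$\ell\gg1$ assumed in Refs.~\cite{Herzog,Weiss,WGG}. For $\ell\le\ell_*$
the first regime extends up to $e_c$. Zero total energy always lies
strictly inside the co-existence region.}
\label{tab}
\end{table}

We start with the upper bound in (I). From here on $C$ denotes constants
that depend only on $\ell_0$ and $e_0$. The first step is to trade the
contact interaction for a bounded potential. We complete a square, as in
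the usual ground-state representation, with a truncated logarithmic
derivative of McGuire's bound state~\cite{McGuire}. Choose $R$ with
$2\le R\le2N^{1/4}$ and $L/R$ an integer, and put
\begin{align*}
\chi(x)&=\sgn(x)\max(1-|x|/R,0),\\
A_j&=N^{-1}\sum_k\chi(x_j-x_k),
\end{align*}
with $\chi(0)=0$. To detect the shape of the soliton later, fix a smooth
real function $G$ supported in $(-1,1)$ with $\int G^2=1$, and put
\begin{align*}
\Phi(y)&=N^{-1}\sum_j\left[G'(x_j-y)-2A_jG(x_j-y)\right],\\
\Delta&=\int\Phi^2dy,\qquad D_j=\int G(x_j-y)\Phi(y)\,dy.
\end{align*}

Since $\chi$ is odd, $\sum_jA_jG(x_j-y)$ equals
\[
N^{-1}\sum_{j<k}\chi(x_j-x_k)\left[G(x_j-y)-G(x_k-y)\right].
\]
Each term is Lipschitz continuous, uniformly in $R$, so
$|\partial_j\Phi|\le C/N$. Consequently
\[
\sum_j(\partial_jD_j-2A_jD_j)\ge N\Delta-C,\qquad D_j^2\le\Delta.
\]
Let $B_j=A_j+D_j/2$. Integration by parts gives
\[
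\|(\partial_j+B_j)\Psi\|^2=\|\partial_j\Psi\|^2
+\langle B_j^2-\partial_jB_j\rangle.
\]
We have $\chi'\ge2\delta-1/R$, and the delta functions reproduce the
interaction in Eq.~(\ref{H}). For normalised $\Psi$ this yields
\begin{multline}
\langle H\rangle\ge\sum_j\|(\partial_j+B_j)\Psi\|^2\\
-\Big\langle\sum_jA_j^2-\frac N4\Delta\Big\rangle-\frac NR-C.
\label{square}
\end{multline}

Cut the ring into boxes of length $R$. Call a box dense if it holds more
than $N/R$ atoms, and marked if it is dense or next to a dense box.
There are at most $3R$ marked boxes. Let $h(X)$ be the fraction of atoms
in dense boxes, and $Q(X)$ the largest fraction in an arc of length
$4R$. Note that $Q\le h+5/R$.

In $\sum_jA_j^2$, the terms with two distinct indices sum to at most
$1$. With $\chi_{jk}=\chi(x_j-x_k)$, each unordered triple contributes
\[
-2N^{-2}\left(\chi_{ij}\chi_{jk}+\chi_{jk}\chi_{ki}
+\chi_{ki}\chi_{ij}\right)\le2N^{-2}.
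\]
Indeed, the bracket is multilinear and is at least $-1$ at the corners
of $[-1,1]^3$. It vanishes unless all three distances are at most $2R$.
At most $N^3h\min(h,Q)^2/6$ such triples lie entirely in dense boxes,
and there are at most $5N^3/R$ others. The second line of
Eq.~(\ref{square}) is thus at least $-N\langle b\rangle-CN/R$, where
\begin{equation}
b(X)=\tfrac13h\min(h,Q)^2-\tfrac14\Delta\le\tfrac13h^3.
\label{b}
\end{equation}

Next, $|B_j|\le C\rho_X([x_j-R,x_j+R])$. This is at most $C$ for every
atom and at most $C/R$ for atoms in unmarked boxes. We use
$|U+V|^2\ge(1-\alpha)|U|^2-(\alpha^{-1}-1)|V|^2$, with $\alpha=1/R$ in
unmarked boxes and $\alpha=1-1/R$ in marked ones. If $K_{\rm u}$ and
$K_{\rm m}$ are the kinetic energy forms of these two groups of atoms,
we obtain
\begin{equation}
H\ge(1-R^{-1})K_{\rm u}+R^{-1}K_{\rm m}-N(b+C/R).
\label{lower}
\end{equation}

We can now count. Let $F(X)\in[0,1]$ be any symmetric function, and
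$\mathcal V$ a subspace on which $H-NF\le Ne$. We claim that
\begin{equation}
\frac{\ln\dim\mathcal V}N\le
\sup_X\sigma\Big(1-h,\;e+b+F+\frac CR\Big)+\frac C{N^{1/4}}.
\label{count}
\end{equation}
Imposing Neumann conditions at all box walls can only lower the
eigenvalues of the right-hand side of Eq.~(\ref{lower})~\cite{RS}. The
box occupations are then conserved. We group them by the set of dense
boxes and by $h$, which gives at most $(N+1)(L+1)^R$ groups. In each
group we replace $b+F$ by its supremum. What remains is a count of free
Fock states.

Consider Neumann boxes of total length at most $L$ that hold at most
$nN$ atoms with kinetic energy at most $uN$. Raise every momentum by
$\pi/R$. By Minkowski's inequality the energy is then at most $u'N$,
with $u'=(\sqrt u+\pi/R)^2$. The number of states is therefore at most
\[
\exp(aNn+\beta Nu')\prod\left[1-\exp(-a-\beta k^2)\right]^{-1},
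\]
where the product runs over the boxes and over $k=\pi/R,2\pi/R,\dots$.
Its logarithm is a sum of a decreasing function and is bounded by the
corresponding integral. This gives at most $\exp[N\sigma(n,u')]$ states.

For the unmarked boxes, $n=1-h$ and $u\le e+\sup(b+F)+C/R$, which
produces the main term of Eq.~(\ref{count}). The marked boxes have total
length at most $3R^2$, and $K_{\rm m}\le CRN$. We use the same bound
with $\ell$ replaced by $3R^2/N$, and let $a\to0$ in
Eq.~(\ref{sigma2}). Their entropy is at most
$C(NR^5)^{1/3}\le CN^{3/4}$. This proves Eq.~(\ref{count}). Taking $F=0$
and $R\ge N^{1/4}$ gives the upper bound in Eq.~(\ref{main}).

For the lower bound we construct trial states. Let $f$ be a maximiser in
Eq.~(\ref{s}), and put $n=1-f$ and $u=e+f^3/3$. Place
$N_1=\lfloor fN\rfloor$ atoms in one orbital $\varphi$ supported on an
arc of length $N^{1/4}$. With $\tilde f=(N_1-1)/N$, their energy is
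$N_1\int(\varphi'^2-2\tilde f\varphi^4)$. On the line,
$\varphi\propto\sech(\tilde fx)$ gives $-N_1\tilde f^2/3$. A smooth
cut-off costs at most $CN^{-1/2}$ per atom; if $\tilde f<N^{-1/4}$, the
lowest Dirichlet mode achieves the same bound. The other atoms occupy
Dirichlet modes on the rest of the ring. They do not overlap with
$\varphi$, and their mutual attraction only lowers the energy. We may
take their momenta to be $\pi j/L$, $j\ge1$, since this changes their
energy by a factor $1+O(N^{-3/4})$.

Let $n_k=1/[\exp(a+\beta k^2)-1]$, with $a$ and $\beta$ from
Eq.~(\ref{ideal}), and $\mathcal S(y)=(1+y)\ln(1+y)-y\ln y$. Then
$N\sigma=(L/\pi)\int_0^\infty\mathcal S(n_k)\,dk$. Divide the modes into
blocks of $J=\lceil LN^{-1/4}\rceil$ and keep the first
$\lceil N^{1/2}\rceil$ blocks. Into block $i$, with momentum interval
$I_i$, put $M_i=\lfloor(L/\pi)\int_{I_i}n_k\,dk\rfloor$ atoms in all
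possible ways. Add the left-over atoms to the lowest mode. Stirling's
formula and the concavity of $\mathcal S$ give
\[
\ln\binom{M_i+J-1}{M_i}\ge
\frac L\pi\int_{I_i}\mathcal S(n_k)\,dk-C\ln N.
\]

The discarded momenta exceed $N^{1/4}$, so they account for at most
$uN^{1/2}$ atoms. Since $n_k$ maximises the entropy integral at given
atom number and energy, their share of it is at most
$N\sigma(uN^{-1/2},u)$. This is $O(N^{1/2}\ln N)$, as the choice
$\beta=N^{-1/2}$, $a=3\ln N$ in Eq.~(\ref{sigma}) shows. Each $I_i$ has
width $O(N^{-1/4})$, so the kinetic energy of the gas is at most
$N(\sqrt u+CN^{-1/4})^2$. We have found a subspace of dimension at least
$\exp[Ns(e)-CN^{3/4}]$ on which $H\le Ne+CN^{3/4}$. The min-max
principle completes the proof of (I).

To solve the maximisation problem for all $\ell$, we need two facts
about the ideal gas. Both $q(a)$ and
\begin{equation}
\theta(a)=\frac{3+4p+4pq}{3q-p}
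\end{equation}
are strictly increasing. Their limits follow from the standard
asymptotics of $g_\nu$. As $a\to0$, $p$ is of order $\sqrt a$,
$q\to1/2$ and $\theta\to2$. As $a\to\infty$, $p\sim q\sim a$ and
$\theta\sim2a$.

To prove monotonicity, write a dot for $a\,d/da$, so that
\[
\dot p=p(1+p-q),\qquad\dot q=q(1+q-r).
\]
The numbers $p/a<q/a<r/a$ are the means of $k\ge1$ under the weights
$k^{\nu-1}z^k$ for $\nu=-1/2,1/2,3/2$. Increasing all ratios of
successive weights increases the mean. Here the ratios are
$z(1+1/k)^{\nu-1}$. Bernoulli's inequality compares them with
$z(k+\nu)/(k+1)$ and with $z(k+\nu-1)/k$. These are the ratios in the
power series of $|(1-z)^{-\nu}-1|$ and of $z(1-z)^{-\nu}$, whose means
are elementary. With $t=\sqrt{1-z}$ and $q_+=a(1+t)/(2t^2)$, the two
comparisons give
\begin{gather}
p\ge tq_+,\qquad q\le q_+,\qquad r\ge\frac{3q_+}{1+t+t^2},\label{B1}\\
q\ge a+\frac{az}{2t^2},\qquad r\le a+\frac{3az}{2t^2}.\label{B2}
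\end{gather}
Because $az/t^2<1$, we get $q-p<1/2$ and $r-q<1$. In particular
$\dot q>0$.

Differentiating $\theta$ shows that $\dot\theta>0$ is equivalent to
\[
\mathcal R\equiv\frac{3(1+2q)^2\,p\,(1+p-q)}{(3+2p)^2\,q\,(1+q-r)}>1.
\]
Move first $r$, then $q$, then $p$ to the bounds~(\ref{B1}). The factors
$1+p-q$ and $1+q-r$ stay in $(0,1]$, so along the way
\begin{align*}
\partial_q\ln\mathcal R&\le4/(1+2q)-1/q-2<0,\\
\partial_p\ln\mathcal R&\ge1/p+1-4/(3+2p)>0.
\end{align*}
Each step therefore lowers $\mathcal R$, and
\[
\mathcal R\ge3t\left(\frac{1+2q_+}{3+2tq_+}\right)^2
\frac{1-(1-t)q_+}{1-c_t(1-t)q_+},
\]
where $c_t=(2+t)/(1+t+t^2)>1$. At fixed $t$ this expression increases
with $q_+$. From $a=-\ln(1-t^2)\ge2t^2/(2-t^2)$ we have
$q_+\ge(1+t)/(2-t^2)$, and so
\[
\mathcal R\ge\frac{3(4+2t-t^2)^2(1+t+t^2)}{(6+2t-t^2)^2(1+3t-t^3)}.
\]
The numerator minus the denominator is
\[
12-36t+20t^2+88t^3+14t^4-20t^5-t^6+t^7.
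\]
For $0<t<1$ this exceeds $12-36t+81t^3$. The latter is positive, since
$6+6+81t^3\ge42t$ by the inequality of arithmetic and geometric means.
Hence $\dot\theta>0$.

We turn to (II). The function
$\Sigma(f)=\sigma(1-f,e+f^3/3)$ has derivative $f^2/T-a$. It vanishes
where $n=0$ or $u=0$ and is positive where both are positive. A
maximiser is thus either $f=0$, which requires $e>0$, or a stationary
point. Inserting $T=f^2/a$ into Eq.~(\ref{ideal}) shows that the
stationary points form the curve~(\ref{branch}). Along this curve
$\psi=f/(1-f)$ increases from $0$ to $\infty$, with
$\dot\psi=(q+1/2)\psi$. Differentiation gives
\begin{align}
\dot e&=\frac{f^2(1-f)^2(3q-p)}{4p}\,(2-\psi\theta),\label{edot}\\
\dot T&=T(1-f)(2q-\psi).\label{Tdot}
\end{align}
As $\psi\theta$ is increasing, $e(a)$ rises from $0$ to a single maximum
$e_{\max}$ and then falls to $-1/3$. For $e\le0$ there is exactly one
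stationary point, and it is the maximiser. For $e>0$ we have
$\Sigma'(0)<0$, so the smallest stationary point has less entropy than
$f=0$. The only competitor of the pure gas is therefore the falling part
of the curve, for $e<e_{\max}$.

At equal $e$, the gas surrounding a soliton has smaller $n$ and larger
$u$ than the pure gas. By Eq.~(\ref{ideal}) it has larger $a$, and hence
larger $T$. The entropy of the soliton state minus that of the pure gas
thus has the negative $e$-derivative $1/T_{\rm sol}-1/T_{\rm gas}$. This
difference is positive as $e\to0$ and negative at $e_{\max}$. It has
exactly one zero $e_c$, and there the temperature drops.

The size of the jump follows from the fact that at $e_c$ both gases lie
on the same isentrope. On an isentrope $du=-aT\,dn$. Differentiating
$\sigma=\lambda T^{1/2}g_{3/2}\,(3/2+p)$ and Eq.~(\ref{ideal}) at
constant $\sigma$ gives
\[
\frac{d\ln(aT)}{d\ln a}=\frac{3+4p+4pq}{3+2p},\quad
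\frac{d\ln n}{d\ln a}=-\frac{3q-p}{3+2p}.
\]
Hence $d\ln(aT)/d\ln n=-\theta$. The second equation also shows that
$\sigma/n=a+3a/(2p)$ increases with $a$. Multiplying $n$ by $v\ge1$ at
constant $\sigma$ therefore changes $a$ to a value $a_v\le a$ that
increases with $a$ and does not depend on $\ell$. It multiplies $aT$ by
\[
\phi_a(v)=\exp\Big[-\int_1^v\theta(a_{v'})\,\frac{dv'}{v'}\Big].
\]
At the transition, $u$ decreases by $f^3/3$ as $n$ goes from $1-f$ to
$1$, and $aT=f^2$ at the start. This condition reads
\begin{equation}
\frac1\psi\int_1^{1+\psi}\phi_a(v)\,dv=\frac13.
\label{secant}
\end{equation}

The left-hand side decreases strictly from $1$ to $0$ as $\psi$ grows.
It also decreases strictly with $a$, because $\theta$ increases. So
Eq.~(\ref{secant}) defines a continuous, strictly decreasing function
$\psi=Y(a)$. As $a\to0$ we have $\phi_a\to v^{-2}$, and hence $Y\to2$.
As $a\to\infty$ we have $a_v=a+O(1)$ for $v-1=O(1/a)$, so
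$\phi_a(1+x/\theta)\to\exp(-x)$ locally uniformly. Hence $Y\theta\to w$,
where
\[
w=3[1-\exp(-w)]\approx2.82
\]
is the number that occurs in Wien's displacement law. By
Eq.~(\ref{branch}), the value $a_c$ at the transition solves
$\lambda=\sqrt{a_c}/[g_{1/2}(a_c)Y(a_c)]$. It therefore increases from
$0$ to $\infty$ with $\ell$, and $f_c=Y/(1+Y)$ decreases from $2/3$ to
$0$.

The equilibrium soliton states are those with $a>a_c$, and on them
$\dot e<0$. By Eq.~(\ref{Tdot}), the heat capacity is negative exactly
where $\psi<2q$. The ratio $\psi/q$ increases to infinity, because
$a\,d\ln(\psi/q)/da=r-1/2>0$. Negative values thus occur if and only if
$Y(a_c)<2q(a_c)$, and then on one interval that ends at $e_c$. Now $Y$
decreases from $2$ while $2q$ increases from $1$. They cross at exactly
one point $a_*$, which corresponds to
\[
\ell_*=\frac{\sqrt\pi}{\sqrt{a_*}\,g_{-1/2}(a_*)}.
\]
The right-hand side increases with $a_*$, again because $r>1/2$. We have
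$q(a_*)<1$, whereas $q(\ln2)>1$ by Eq.~(\ref{B2}). So $a_*<\ln2$, and
$g_{-1/2}(\ln2)>1.2$ gives $\ell_*<2$. This proves (II).

Zero energy is thus an ordinary point of the co-existence region. There
Eq.~(\ref{branch}) reduces to
\begin{equation}
\tfrac32\lambda g_{3/2}(a_0)=a_0^{3/2},\qquad f=\frac3{3+2p(a_0)},
\label{zero}
\end{equation}
and $s(0)=a_0$. For $\ell=100$, the value used in
Refs.~\cite{Herzog,Weiss}, one finds $a_0\approx2.44$. The soliton then
holds about $37\%$ of the atoms, where the cube-root law gives none.

That law is recovered if $\ell\to\infty$ after $N\to\infty$. For fixed
$-1<\gamma<0$ and $f_0=(-\gamma)^{1/3}$, Eq.~(\ref{branch}) gives
$a\sim\ln\ell$ and
\begin{equation}
f-f_0\sim\frac{1-f_0}{2\ln\ell},\qquad T\sim\frac{f_0^2}{\ln\ell}.
\label{dilute}
\end{equation}
Reference~\cite{WGG} has the same correction to $f$ with $\ln N$ in
place of $\ln\ell$. The difference arises because the count of gas
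states used there omits the factor $1/N!$ for identical atoms. At fixed
$\ell$ the correction survives the thermodynamic limit. For the
transition, $Y\theta\to w$ and $a_c\sim\ln\ell$ give
\[
f_c\sim\frac w{2\ln\ell},\quad
e_c\sim\Big(\frac1w-\frac13\Big)f_c^3,\quad
\frac{T_{\rm gas}}{T_{\rm sol}}\to\exp(-w).
\]
In this limit the final evaporation cools the gas by a factor of about
$17$.

The ensembles are inequivalent for every $\ell$. A soliton state is an
equilibrium of the CE only if its free energy does not exceed that of
the pure gas at the same $T$. This requires
$\int_{1-f}^1aT\,dn\le f^3/3$ along the isotherm. On an isotherm
$d\ln a/d\ln n=-1/q>-2$, so the integral exceeds $f^3(1-f)$, and
$f>2/3$ follows. The states with $f_c<f\le2/3$ therefore exist only in
the MCE.

To pass from the entropy to individual states, we use the function $F$
in Eq.~(\ref{count}). Let $P$ project onto the energies up to $Ne$, and
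let $\mathcal B$ be a symmetric set of configurations. Let $\mathcal V$
be spanned by the eigenvectors of $P1_{\mathcal B}P$ with eigenvalue
above $\eta$. A normalised state $\Psi=P\Psi$ gives $\mathcal B$ a
probability of at most $\eta+\|P_{\mathcal V}\Psi\|^2$. Hence at most
$\eta^{-1}\dim\mathcal V$ members of an orthonormal basis give it a
probability above $2\eta$. We call $\mathcal B$ rare if these members
form an exponentially small fraction of the basis. On $\mathcal V$ we
have $H-\kappa N1_{\mathcal B}\le N(e-\kappa\eta)$ for any
$0<\kappa\le1$. By Eq.~(\ref{count}), $\mathcal B$ is rare if, for some
$\kappa$ and some $c>0$ independent of $N$,
\begin{multline}
\sup_X\sigma\big(1-h,\;e+b+\kappa(1_{\mathcal B}-\eta)+C/R\big)\\
\le N^{-1}\ln\Omega(Ne)-c.
\label{rare}
\end{multline}

For (III), let $\mathcal B$ be the set where $|h-f|>\delta$ or
$b<h^3/3-\delta$. On the region $b\le h^3/3$, the upper semicontinuous
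function $\sigma(1-h,e+b)$ attains its maximum $s(e)$ only at
$(f,f^3/3)$. By compactness, the bound~(\ref{rare}) holds on
$\mathcal B$ if $\kappa$ and $1/R$ are small. Off $\mathcal B$, the
left-hand side is at most $s(e-\kappa\eta+C/R)$, which is below $s(e)$
for large $R$. So $\mathcal B$ is rare whenever $R$ exceeds a constant
$R_0(\delta)$. By Eq.~(\ref{b}), configurations outside $\mathcal B$
satisfy
\begin{equation}
|h-f|\le\delta,\quad Q\ge h-(3\delta)^{1/3},\quad\Delta\le4\delta.
\label{good}
\end{equation}

We apply this twice. First we fix a small $\delta$ and keep $R$ bounded.
This provides an arc of bounded length with $\rho_X$-mass at least
$f-\eta/10$. Second, we take $R\ge N^{1/4}$ and another value $\delta'$.
Then any two short arcs together have mass at most $f+\delta'+o(1)$, and
$\Delta\le4\delta'$. It remains to show that these properties imply
Eq.~(\ref{profile}) for small $\delta'$ and large $N$. This is immediate
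if $f=0$, so assume $f>\eta$, decreasing $\eta$ if necessary.

Suppose there were a sequence of counterexamples with $N\to\infty$ and
$\delta'\to0$. Centre the bounded arc at the origin. Along a
subsequence, $\rho_X$ converges vaguely to a measure $\rho$ on the line
with total mass $f'\in[f-\eta/10,f]$. The function $A=\chi*\rho_X$ is
bounded by $1$ and satisfies $A'=2\rho_X+O(1/R)$. Its value $A_j$ at
$x_j$ is the mean of its one-sided limits, so
$(A^2)'=4A\rho_X+O(1/R)$. Therefore
\[
\Phi(y)=\frac12\int G'(x-y)\,(A'+A^2)\,dx+O(1/R).
\]
By Helly's theorem, a further subsequence of $A$ converges almost
everywhere to a bounded increasing function, again called $A$, with
$A'=2\rho$. Since $\Delta\to0$, Fatou's lemma shows that
$(A'+A^2)'$ annihilates every translate of $G$. The Fourier transform of
$(A'+A^2)'$ is continuous, and that of $G$ has only isolated zeros. Thus
$A'+A^2$ is constant. The bounded non-constant solutions of this Riccati
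equation are hyperbolic tangents, so $A=f'\tanh[f'(x-y)]$ and
$\rho=\varrho_{f'}(x-y)\,dx$ for some $y$.

Choose a bounded interval $W$ outside which both $\varrho_f(x-y)$ and
$\varrho_{f'}(x-y)$ have mass below $\eta/10$. As $\rho$ has no atoms,
$\rho_X(I)\to\rho(I)$ uniformly over intervals $I\subset W$. Every short
arc has $\rho_X(I\setminus W)\le\eta/5+o(1)$, by the bound on two short
arcs. Finally, $|\int_I(\varrho_f-\varrho_{f'})|\le2|f-f'|\le\eta/5$ for
every interval $I$. Together these estimates give Eq.~(\ref{profile}),
a contradiction. This proves (III).

In the limit (IV) we have $\ell\propto N$ and $e=O(N^{-2})$. The
solution $a_0$ of Eq.~(\ref{zero}) equals the right-hand side of
Eq.~(\ref{fixed}). Put $\xi=a_0h$ and $\zeta=a_0(3u)^{1/3}$. Inserting
$a=a_0+\tau$ into Eq.~(\ref{sigma2}) gives, for $|\tau|\le1$ and bounded
$u$,
\begin{equation}
\sigma(1-h,u)-a_0\le\tau(1-h)-\xi+\zeta\exp(-2\tau/3)+o(1).
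\label{tau}
\end{equation}
With $\tau=0$ this shows $s(e+\epsilon_N)\le a_0+o(1)$. Conversely, the
maximiser at zero energy has $u=f^3/3$ of order $(\ln N)^{-3}$, and
$\partial_u\sigma\le1/(2u)$ by Eq.~(\ref{ideal}). Hence
$s(e-\epsilon_N)\ge a_0-o(1)$. Equation~(\ref{fixed}) now follows
from (I).

For the size of the cluster, consider any sequence with
$\sigma(1-h,u)\ge a_0-o(1)$ and $\zeta\le\xi+o(1)$. The choice $\tau=0$
in Eq.~(\ref{tau}) gives $\zeta-\xi\to0$. The choice $\tau=1$ then shows
that $\xi$ is bounded, so $h\to0$. Every limit point of $\xi$ obeys
$\tau-\xi+\xi\exp(-2\tau/3)\ge0$ for $|\tau|\le1$, with equality at
$\tau=0$. The derivative at $\tau=0$ must vanish, so
\begin{equation}
\xi\to3/2,\qquad\zeta\to3/2.
\label{three}
\end{equation}
Take $R\ge N^{1/4}$ and $\kappa=\kappa_0/a_0^3$. Let $\mathcal B$ be the
set where $a_0h$ or $a_0Q$ differs from $3/2$ by more than $\eta/3$. The
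energy argument in Eq.~(\ref{rare}) then has
\[
\zeta^3\le\xi\min(\xi,a_0Q)^2+3\kappa_0(1_{\mathcal B}-\eta)+o(1).
\]
Off $\mathcal B$ this is incompatible with Eq.~(\ref{three}), so the
bound~(\ref{rare}) holds there for every $\kappa_0>0$. If it failed on
$\mathcal B$ for every $\kappa_0$, a diagonal sequence with
$\kappa_0\to0$ would satisfy Eq.~(\ref{three}). Since $Q\le h+5/R$, it
would also have $a_0Q\to3/2$, which is impossible in $\mathcal B$. So
$\mathcal B$ is rare. The fullest short arc has mass at least $Q$, and
any two short arcs have mass at most $h+C/R$. As $a_0\sim\ln N$, this
proves (IV).

None of these arguments used the Bethe ansatz, and the results at fixed
$\ell$ tolerate a weak breaking of integrability. Let $K$ be the kinetic
energy, and let a perturbation $H_1$ obey $\pm H_1\le o(1)(K+N)$. An
example is the replacement of $\delta$ by a non-negative potential of
unit integral whose range tends to zero. Equation~(\ref{square}) gives
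$K\le2H+CN$. On every subspace used above, $H_1$ therefore shifts the
energy by only $o(N)$. Thus (I), with $\epsilon_N=o(1)$, and (III) also
hold for $H+H_1$.

To conclude, we have determined the micro-canonical phase diagram of
attractive bosons on a ring for every ratio of ring length to dimer
size. The co-existence predicted in Ref.~\cite{WGG} holds in almost
every eigenstate. The soliton fraction is given by Eq.~(\ref{branch}),
and it vanishes in a first-order transition at positive energy. Soliton
trains, which were discussed there as a possibility near $E=0$, occur
with appreciable probability in only an exponentially small fraction of
the states.

Our results also sharpen the objection of Ref.~\cite{WGG} to describing
these experiments by a temperature. The temperature is well defined, and
by Eq.~(\ref{dilute}) it varies strongly across the co-existence region.
For $\ell>\ell_*$, however, two solitons of different sizes can be in
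equilibrium at the same temperature, whereas the soliton fraction
determines the energy. We have not determined the weights of the two
phases exactly at $e_c$, nor the time a real wave guide needs to reach
equilibrium.

\end{document}
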